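\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{pro}{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\rest}{\upharpoonright}
\newcommand{\ip}{\sqsubseteq}
\newcommand{\con}{\subseteq}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\X}{\mathfrak X}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
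\newcommand{\vep}{\varepsilon}

\title[Paths through trees and $\ell_1$-spreading models]
{Paths through trees and the exact order of $\ell_1$-spreading models in large Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E02, 03E35, 03E55, 46B06, 46B26}
\keywords{Families of finite sets, spreading models, nonseparable Banach spaces,
Erd\H{o}s cardinals}

\begin{document}

\begin{abstract}
For every infinite cardinal $\ka$ below the first $\om$-Erd\H{o}s cardinal and every
$1\le\al<\om_1$ we construct a reflexive Banach space of density $\ka$ in which a bounded
sequence without convergent subsequences has an $\ell_1^\be$-spreading model subsequence
exactly when $\be<\al\cdot\om$. The bound on $\ka$ and the ordinal $\al\cdot\om$ are both
optimal. Brech, Lopez-Abad and Todorcevic had reached the first Mahlo cardinal, with a much
larger ordinal. We also show that ZFC cannot make the constants of the spreading models
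uniform in this range. Relative to a measurable cardinal, it is consistent that uniform
constants, and the multiplication of large compact families, are impossible at the first
weakly compact cardinal.
\end{abstract}
\maketitle

\section{Introduction}

Recall that a cardinal $\ka$ is \emph{$\om$-Erd\H{o}s} when every coloring
$[\ka]^{<\om}\to2$ has an infinite homogeneous set, that is, an infinite set on whose finite
subsets the color depends only on the cardinality. Structures of this size have infinite sets
of indiscernibles, and J. Ketonen \cite{Ke} deduced that Banach spaces of this density contain
subsymmetric basic sequences. In smaller densities one can hope to imitate Tsirelson's space
\cite{Tsi}, whose sequences behave like the basis of $\ell_1$ on simple finite sets of indices
but not on complicated ones.

Complexity is measured here by the Schreier families $\mc S_\be$ \cite{AlAr}. A bounded
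sequence $(x_k)_k$ is an \emph{$\ell_1^\be$-spreading model with constant $\de>0$} when
\[
\Big\|\sum_{k\in E}a_kx_k\Big\|\ge\de\sum_{k\in E}|a_k|
\qquad\text{for all $E\in\mc S_\be$ and all scalars $(a_k)_{k\in E}$.}
\]
A sequence is \emph{non-trivial} when none of its subsequences converges in norm. In the
$\al$-Tsirelson space $T_\al$, every non-trivial bounded sequence has an
$\ell_1^\al$-spreading model subsequence, and there are no $\ell_1^{\al\cdot\om}$-spreading
models. It is natural to ask how large a space with these two properties can be.

The first nonseparable space without subsymmetric basic sequences is due to E. Odell
\cite{Od}. J. Lopez-Abad and S. Todorcevic \cite{LoTo} showed that on every cardinal that is
not $\om$-Erd\H{o}s there is a long weakly null sequence without subsymmetric subsequences.
S. A. Argyros and P. Motakis \cite{ArMo} built reflexive spaces of density $2^{\aleph_0}$ in
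which every non-trivial bounded sequence has an $\ell_1^\al$-spreading model subsequence. The
closest work to ours is that of C. Brech, J. Lopez-Abad and S. Todorcevic \cite{BLT}. Their
main theorem states that every $\ka$ below the first Mahlo cardinal carries a \emph{basis} of
compact families, and as a consequence that such spaces exist in density $\ka$, without
$\ell_1^\be$-spreading models for $\be=\iota(\om^\al)+\al\cdot\om$. Here $\iota(\om^\al)$ is
the first $\vep$-number above $\om^\al$. For $\al=1$ this gives $\be=\vep_0+\om$, while
Tsirelson's space has $\be=\om$.

Our main result determines both the range of densities and the order.

\begin{thmA}
Let $\ka$ be an infinite cardinal and $1\le\al<\om_1$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\ka$ is not $\om$-Erd\H{o}s.
\item There is a reflexive Banach space $\X_\al$ of density $\ka$ with a $1$-unconditional
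basis such that, for every $1\le\be<\om_1$, a non-trivial bounded sequence in $\X_\al$ has an
$\ell_1^\be$-spreading model subsequence if and only if $\be<\al\cdot\om$.
\end{enumerate}
\end{thmA}

By a theorem of R. M. Causey and K. V. Navoyan \cite{CaNa}, quoted below as Theorem
\ref{CN}, the lower estimate of order $\al$ forces all the orders below $\al\cdot\om$. So
$\al\cdot\om$ cannot be lowered, even in density $\aleph_0$.

We keep from \cite{ArMo} and \cite{BLT} the interpolation of a sequence of combinatorial norms
by $T_\al$, and from \cite{BLT} the analysis of trees through combs and fans. The families are
obtained differently. In \cite{BLT} the lower estimate comes from a \emph{multiplication}: for
a compact family $\mc F$ one finds a compact family $\mc G$ such that
\begin{equation}\label{mult}
\begin{gathered}
\text{every sequence in $\mc F$ has a subsequence $(s_k)_k$}\\
\text{with $\textstyle\bigcup_{k\in E}s_k\in\mc G$ for all $E\in\mc S_1$.}
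\end{gathered}
\end{equation}
The upper estimate comes from a bound on the Cantor--Bendixson rank of the families. We use
neither tool, and no result of \cite{BLT} is needed. Instead, we follow a sequence of finitely
supported measures along a path through infinitely many trees. This gives a multiplication of
sets of positive measure, and a bound on the rank along those sets only.

The price is that the constants of the spreading models depend on the sequence, which does not
happen in $T_\al$. One would like uniform constants, and the exact multiplication
\eqref{mult}, on all cardinals that are not $\om$-Erd\H{o}s. Our second result shows that
neither can be obtained in ZFC. A family on $\ka$ is \emph{large} when every infinite subset
of $\ka$ contains arbitrarily large members of it.

\begin{thmB}
If a measurable cardinal is consistent, then it is consistent that the first weakly compact
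cardinal $\ka$, which is not $\om$-Erd\H{o}s, has the following properties.
\begin{enumerate}[(a)]
\item For every reflexive space $X$ of density at least $\ka$ and every $\de>0$, some
normalized weakly null sequence in $X$ has no subsequence that is an $\ell_1^1$-spreading model
with constant $\de$.
\item If $\mc F$ and $\mc G$ are hereditary families on $\ka$, $\mc F$ is large and
\eqref{mult} holds, then $\mc G$ is not compact.
\end{enumerate}
\end{thmB}

Section 2 collects the facts that we need about families on $\N$ and sequences of measures.
Section 3 introduces the trees and their paths, and contains most of the combinatorics. The
families on $\ka$ are defined and estimated in Section 4. Theorem A is proved in Section 5 and
Theorem B in Section 6. All Banach spaces are real.

\section{Basic definitions}

\subsection{Small families}
A \emph{family} on a set is a collection of finite subsets of it. A hereditary family is
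\emph{compact} if and only if no infinite set has all its finite subsets in the family. A
family on $\N=\{1,2,\dots\}$ is \emph{spreading} when it is closed under moving the elements of
a set to the right. For families $\mc A,\mc B$ on $\N$ put
\begin{align*}
\mc A\sqcup\mc B&:=\{A\cup B: A\in\mc A,\ B\in\mc B\},\\
\mc A\otimes\mc B&:=\{A_1\cup\dots\cup A_m: \emptyset\ne A_i\in\mc A,\ A_1<\dots<A_m,\
\{\min A_i\}_{i\le m}\in\mc B\}.
\end{align*}
We use the usual Schreier families: $\mc S_0=[\N]^{\le1}$, $\mc S_1=\{E:\#E\le\min E\}$,
$\mc S_{\be+1}=\mc S_\be\otimes\mc S_1$, with diagonal unions at limit ordinals as in
\cite{CaNa}. They are hereditary and spreading. If $\ga\le\be$, then every member of
$\mc S_\ga$ with large enough minimum is in $\mc S_\be$.

Let $\mc A$ be a family on $\N$ that is closed under initial segments. Its \emph{rank} is the
least $\lambda$ for which some map $\mc A\to\lambda+1$ strictly decreases under proper
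end-extension, and is $\infty$ if there is no such map. The restriction $\mc S_\be\rest M$ to
any infinite $M\con\N$ has rank $\om^\be$.

We fix $1\le\al<\om_1$, and call $\mc A$ \emph{small} when its rank is less than
$\om^{\al\cdot\om}$.

\begin{lem}\label{small}
Let $\mc A$ and $\mc B$ be small, and let $N,R:\N\to\N$, with $R$ strictly increasing. Then the
following families are small: $\{E:R[E]\in\mc A\}$, $\mc A\sqcup\mc B$, $\mc A\otimes\mc B$,
and
\[
\mc A^{N}:=\{E: \text{$E$ is a union of at most $N(\min E)$ members of $\mc A$}\}.
\]
\end{lem}
\begin{proof}
Choose $\ga<\al\cdot\om$ and strictly decreasing maps $\rho_{\mc A},\rho_{\mc B}$ into
$\om^\ga$. For the first family use $\rho_{\mc A}(R[E])$. In the other cases, assign to
$E\neq\emptyset$ the maximum, over its finitely many representations, of the following ordinal.
For $\mc A\sqcup\mc B$ and $\mc A^N$ it is the Hessenberg sum of the values of the two,
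respectively $N(\min E)$, possibly empty pieces. For $\mc A\otimes\mc B$ it is
$\om^\ga\cdot\rho_{\mc B}(\{\min A_i\}_i)+\rho_{\mc A}(A_m)$. A representation of $E$ restricts
to a representation of any non-empty proper initial segment, with a strictly larger value. All
values are below $\om^{\ga+\ga}<\om^{\al\cdot\om}$.
\end{proof}

A \emph{probability vector} is a finitely supported $a=(a_k)_k\ge0$ with sum $1$. We write
$a(E):=\sum_{k\in E}a_k$.

\begin{lem}\label{ptak}
Given finitely many small hereditary families and $\eta>0$, there is a probability vector $a$
with support in $\mc S_{\al\cdot\om}$ such that $a(E)<\eta$ for every $E$ in any of the
families.
\end{lem}
\begin{proof}
The union $\mc G$ of the families has rank less than $\om^\ga$ for some $\ga<\al\cdot\om$. By
Gasparis' dichotomy for hereditary families \cite{Ga}, there is an infinite $M$ with
$\mc G\rest M\con\mc S_\ga$ or $\mc S_\ga\rest M\con\mc G$. The ranks exclude the second
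alternative. The repeated averages of \cite{AMT} provide, for any $\ga<\be<\om_1$, a
probability vector with support in $\mc S_\be\rest M$ that gives mass less than $\eta$ to each
member of $\mc S_\ga$. Take $\be=\al\cdot\om$.
\end{proof}

\subsection{Sequences of measures}
Fix a non-principal ultrafilter $\mc U$ on $\N$. ``For most $k$'' means for all $k$ in some
member of $\mc U$. A \emph{measure} on a set $I$ will be a sequence $\mu=(\mu_k)_k$ of finitely
supported positive measures on $I$ with bounded total masses. For a sequence
$\mathbf A=(A_k)_k$ of subsets of $I$ put
\[
\mu(\mathbf A):=\lim_{k\to\mc U}\mu_k(A_k).
\]
Single sets and single maps are treated as constant sequences, and all operations are
performed termwise. ``Almost everywhere'' (a.e.) means outside a sequence of measure $0$. The
image of a measure under a partial map is the push-forward of its restriction to the domain.

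We call $\mu$ \emph{vanishing} when $\mu(\{z\})=0$ for every $z\in I$, and \emph{flat} when
$\lim_{\mc U}\max_z\mu_k(\{z\})=0$. A sequence $(z_k)_k$ in $I$ is \emph{moving} when, for
every $z$, one has $z_k\ne z$ for most $k$. If $\mu$ is vanishing but not flat, then
$\mu((\{z_k\})_k)>0$ for some moving sequence.

\begin{lem}\label{diag}
If $\mathbf A^1\con\mathbf A^2\con\cdots$, then there is $\mathbf A$ such that
$\mu(\mathbf A)=\sup_i\mu(\mathbf A^i)$ and, for each $i$, $A^i_k\con A_k$ for most $k$.
\end{lem}
\begin{proof}
Let $m$ be the supremum. Let $i(k)$ be the largest $i\le k$ with $\mu_k(A_k^i)\le m+1/i$, or
$1$ if there is none. Then $i(k)\to\infty$ along $\mc U$, and $A_k:=A_k^{i(k)}$ works.
\end{proof}

\section{Paths through trees}

Until Section 6, $\ka$ is an infinite cardinal that is not $\om$-Erd\H{o}s, unless we say
otherwise. Fix $c_0:[\ka]^{<\om}\to2$ without infinite homogeneous sets, and put
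$c(u):=c_0(u\setminus\{\min u\})$ for $u\ne\emptyset$. There is no infinite $\Gamma\con\ka$ on
whose subsets $c(u)$ depends only on $\min u$ and $\#u$, because $\Gamma\setminus\{\min\Gamma\}$
would be homogeneous for $c_0$.

\subsection{Steps and paths}
The following construction is a form of the ramification argument of Erd\H{o}s and Rado
\cite{ErRa}, in which one records the type of an ordinal over the smaller ones.

Define finite sets $K_0:=\{0\}$ and $K_{n+1}:=2\times K_n\times K_n$. Let $D_\be$ be the set of
non-empty finite subsets of the ordinal $\be$. Let $\mathbb T_n$ be the set of all functions
$t:D_\be\to K_n$ with $\be\le\ka$, ordered by extension $\ip$. We write $\hgt(t):=\be$, and
$t|\ga$ for the restriction of $t$ to $D_\ga$. This is a rooted tree in which the union of a
chain is a node. So two nodes $t,u$ have a largest common initial part $t\wedge u$.

Let $I_n$ be the set of nodes of $\mathbb T_n$ of successor height, and put
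$|p|:=\hgt(p)-1$ for $p\in I_n$. We identify $I_0$ with $\ka$ through $p\mapsto|p|$. For
$p\in I_n$ with $|p|=\ga$, define $\sigma p\in\mathbb T_{n+1}$, of height $\ga$, by
\begin{equation}\label{sigma}
(\sigma p)(u):=\big(c(u\cup\{\ga\}),\,p(u),\,p(u\cup\{\ga\})\big)\qquad(u\in D_\ga).
\end{equation}
The node $\sigma p$ determines $p$ except for the value $p(\{\ga\})$. Hence $\sigma$ is
finite-to-one.

\begin{defin}
A \emph{step of level $n\ge1$} is one of the following partial maps $I_{n-1}\to I_n$.
\begin{enumerate}[(a)]
\item For $b\in\mathbb T_n$ of height $\ka$, the \emph{branch step}
$\varphi_b(p):=b|(\hgt(\sigma p\wedge b)+1)$, which is defined everywhere.
\item For $t\in\mathbb T_n$ of height less than $\ka$, the \emph{fan step}
$\pi_t(p):=\sigma p|(\hgt(t)+1)$, which is defined when $\sigma p$ properly extends $t$.
\end{enumerate}
A \emph{path} is a finite or infinite sequence $\psi=(\psi[1],\psi[2],\dots)$ in which
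$\psi[n]$ is a step of level $n$. We put $\psi^j:=\psi[j]\circ\dots\circ\psi[1]$, a partial map
$\ka\to I_j$, with $\psi^0$ the identity.
\end{defin}

Observe that $|\varphi_b(p)|\le|p|$, and that $\varphi_b(p)$ depends on $b$ only through
$b|(|p|+1)$. Also $|\pi_t(p)|=\hgt(t)<|p|$.

A partial map \emph{separates} some sets when it is defined on all of them and their images
are pairwise disjoint. It separates a single set when it is defined and injective on it. A path
$\psi$ of length $r$ separates whatever $\psi^r$ separates. In that case all its initial parts
do so too.

\begin{lem}\label{rigid}
\begin{enumerate}[(a)]
\item Two branch steps of the same level agree outside the union of one fiber of each.
\item If two steps of the same level are different and one is a fan step, then their common
domain is covered by one fiber of each.
\item Let $\psi,\chi$ be paths of length $r$. The points of the common domain of $\psi^r$ and
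$\chi^r$ at which $\psi^j\ne\chi^j$ for some $j\le r$ are covered by $r$ fibers of $\psi^r$ and
$r$ fibers of $\chi^r$. In particular, a set that both paths separate has at most $2r$ such
points.
\end{enumerate}
\end{lem}
\begin{proof}
(a): Let $b\ne b'$ and $\be=\hgt(b\wedge b')$. If $\hgt(\sigma p\wedge b)<\be$, then
$\varphi_b(p)=\varphi_{b'}(p)$. The points with $\hgt(\sigma p\wedge b)=\be$ form a fiber of
$\varphi_b$. Those with $\hgt(\sigma p\wedge b)>\be$ lie in one fiber of $\varphi_{b'}$.

(b): Consider first $\pi_t$ and $\varphi_b$. If $t\not\ip b$, then $\varphi_b$ is constant on
the domain of $\pi_t$. If $t\ip b$, then every $p$ in that domain satisfies
$\pi_t(p)=b|(\hgt(t)+1)$ or $\sigma p\wedge b=t$. Next, if the domains of $\pi_t$ and
$\pi_{t'}$ meet and $t\neq t'$, then one node properly extends the other, say $t'$ extends $t$.
Then $\pi_t$ is constant on the domain of $\pi_{t'}$.

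(c): Let $j$ be the first level at which $\psi^j(\xi)\ne\chi^j(\xi)$. By (a) and (b), either
$\psi^j(\xi)$ or $\chi^j(\xi)$ takes a prescribed value that does not depend on $\xi$. This
value determines $\psi^r(\xi)$, respectively $\chi^r(\xi)$.
\end{proof}

The next lemma is the only place where the choice of $c$ matters.

\begin{lem}\label{core}
For every infinite path $\psi$ there is $d_0\in\N$ such that no set of $d_0$ points of $\ka$ is
separated by all the maps $\psi^j$.
\end{lem}
\begin{proof}
Let $A$ be the set where all the $\psi^j$ are defined. We may assume that $A\ne\emptyset$. For
$\xi\in A$ the ordinals $|\psi^j(\xi)|$ do not increase, so they are eventually equal to some
$\ga(\xi)$. Fan steps decrease them strictly, so $\psi[j]$ is a branch step $\varphi_{b_j}$ for
all large $j$. Thus $\psi^j(\xi)=b_j|(\ga(\xi)+1)$ for large $j$, and it suffices to show that
$\Gamma:=\{\ga(\xi):\xi\in A\}$ is finite.

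If $\ga\in\Gamma$ and $j$ is large, then $\sigma(b_j|(\ga+1))=b_{j+1}|\ga$. By \eqref{sigma},
\[
b_{j+1}(u)=\big(c(u\cup\{\ga\}),\,b_j(u),\,b_j(u\cup\{\ga\})\big)\qquad(u\in D_\ga).
\]
Let $\Gamma_0\con\Gamma$ be finite, and choose $J$ such that this holds for all
$\ga\in\Gamma_0$ and $j\ge J$. For $\ga_1<\dots<\ga_m$ in $\Gamma_0$ with $m\ge2$, we get
\[
c(\{\ga_1,\dots,\ga_m\})=\mathrm{pr}_1\,b_{J+1}(\{\ga_1,\dots,\ga_{m-1}\})=\dots=
\mathrm{pr}_1\,\mathrm{pr}_3^{\,m-2}\,b_{J+m-1}(\{\ga_1\}),
\]
where $\mathrm{pr}_i$ is the $i$-th coordinate projection. Since $\Gamma_0$ was arbitrary,
$c(u)$ depends only on $\min u$ and $\#u$ for $u\con\Gamma$. So $\Gamma$ is finite.
\end{proof}

\subsection{Convergent sequences of sets}

\begin{defin}
A sequence $(t_k)_k$ of finite subsets of $\ka$ is \emph{convergent} when there are an infinite
path $\psi$, an integer $j_0$ and an ordinal $\de$ of cofinality $\om$ with the following
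property. For every $j\ge j_0$ and $\be<\de$, for most $k$ the map $\psi^j$ is defined on $t_k$
and $\be<|\psi^j(\xi)|<\de$ for all $\xi\in t_k$.
\end{defin}

Convergence is preserved when each $t_k$ is replaced by a subset. Our aim is to find convergent
sequences of positive measure.

\begin{lem}\label{limit}
Let $\mu$ be a measure on $\ka$ with $\mu(\ka)>0$. Let $\psi$ be an infinite path such that,
for all large $j$, $\psi^j$ is defined a.e.\ and $\psi^j\mu$ is vanishing. Then some convergent
sequence has positive measure.
\end{lem}
\begin{proof}
Let $\de\le\ka$ be least such that $A:=\{\xi:|\psi^{j_0}(\xi)|<\de\}$ has positive measure for
some $j_0$. By minimality, $\{\xi:|\psi^j(\xi)|<\be\}$ is null for all $j$ and all $\be<\de$.

Suppose that $\de=\be+1$. Then $|\psi^j|=\be$ a.e.\ on $A$, for every $j\ge j_0$. So for
$j>j_0$ the step $\psi[j]$ is a branch step $\varphi_b$, and $\psi^j=b|(\be+1)$ a.e.\ on $A$.
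This is impossible when $\psi^j\mu$ is vanishing. Hence $\de$ is a limit ordinal. The supports
of the $\mu_k$ have a countable union, so the minimality of $\de$ also gives
$\operatorname{cf}\de=\om$.

Choose $\be_i\nearrow\de$. For all $i$ and $j$, the set where $\psi^j$ is undefined or
$|\psi^j|\le\be_i$ is null. By Lemma \ref{diag} there is a null sequence $(B_k)_k$ such that
each of these sets is contained in $B_k$ for most $k$. Then
$t_k:=(A\cap\supp\mu_k)\setminus B_k$ is as required.
\end{proof}

For $t\in\mathbb T_n$, let $C_t:=\{p\in I_{n-1}:t\ip\sigma p\}$.

\begin{lem}\label{onestep}
Let $\nu$ be a vanishing measure on $I_{n-1}$, and suppose that the nodes $t$ with
$\nu(C_t)>0$ form a chain. Then one of the following holds.
\begin{enumerate}[(a)]
\item $\varphi_b\nu$ is vanishing for some branch step $\varphi_b$.
\item There are a fan step $\pi_t$ and a subset $A$ of its domain such that $\nu(A)>0$ and
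$\pi_t(\nu\rest A)$ is vanishing.
\end{enumerate}
\end{lem}
\begin{proof}
Let $b$ be a node of height $\ka$ that extends all the nodes of the chain. If $\varphi_b\nu$ is
not vanishing, then $\{p:\sigma p\wedge b=t\}$ has positive measure for some $t$. Remove from
this set the finitely many $p$ with $\sigma p=t$, and call the result $A$. Each fiber of
$\pi_t\rest A$ lies in some $C_u$ with $u\not\ip b$, and so it is null.
\end{proof}

\begin{propo}\label{catch}
Let $\mu$ be a measure on $\ka$ with $\mu(\ka)>0$. In each of the following cases, some
convergent sequence has positive measure.
\begin{enumerate}[(a)]
\item There are a path $\psi$ of length $j\ge0$ and a moving sequence $(z_k)_k$ in $I_j$ such
that the sequence of fibers $((\psi^j)^{-1}(z_k))_k$ has positive measure.
\item For every $r$ there are paths $\chi_k$ $(k\in\N)$ of length $r$ such that $(\chi_k^r)_k$
is defined a.e.\ and carries $\mu$ to a flat measure.
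\end{enumerate}
\end{propo}
\begin{proof}
(a): Restrict $\mu$ to the fibers. Its image is then vanishing, and its $k$-th term is
concentrated on $z_k$. The nodes $t$ such that $t\ip\sigma z_k$ for most $k$ form a chain. So
Lemma \ref{onestep} gives a step $\theta$ for which $\theta(z_k)$ is defined for most $k$ and
is moving. Repeating this, we extend $\psi$ to an infinite path to which Lemma \ref{limit}
applies.

(b): Suppose that all convergent sequences are null. By (a),
\begin{equation}\label{dagger}
\text{if a finite path carries a restriction of $\mu$ to a vanishing measure, that measure is flat.}
\end{equation}
We build an infinite path $\psi$ such that every $\psi^j$ is defined a.e.\ and $\psi^j\mu$ is
flat. This contradicts Lemma \ref{limit}. The case $j=0$ is the hypothesis for $r=0$.

Suppose that $\psi^j$ has been found, and put $\nu:=\psi^j\mu$. Take paths $\chi_k$ of length
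$j+1$ as in the hypothesis. The image of $\mu$ under $(\chi_k^j)_k$ is also flat, so
$\chi_k^j=\psi^j$ a.e.\ by Lemma \ref{rigid}(c). Hence the last steps
$\theta_k:=\chi_k[j+1]$ are defined $\nu$-a.e.\ and carry $\nu$ to a flat measure.

Let $t,t'\in\mathbb T_{j+1}$ be incomparable. We claim that every step is constant on the part
of its domain in $C_t$, or on the part in $C_{t'}$. Indeed, let the step be $\varphi_u$ or
$\pi_u$. One of the two nodes, say $t$, satisfies $t\not\ip u$. Then $\varphi_u$ is constant on
$C_t$, and $\pi_u$ is either constant or nowhere defined there. Applying the claim to the steps
$\theta_k$, we see that $\nu(C_t)=0$ or $\nu(C_{t'})=0$. So Lemma \ref{onestep} applies.

In its first alternative, $\varphi_b\nu$ is flat by \eqref{dagger}, and we put
$\psi[j+1]:=\varphi_b$. In the second, $\pi_t(\nu\rest A)$ is flat by \eqref{dagger}. If
$\theta_k\ne\pi_t$ for most $k$, then Lemma \ref{rigid}(b) covers $A$, up to a null sequence,
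by a sequence of fibers of $\pi_t\rest A$ and a sequence of fibers of the $\theta_k$. Both are
null, contradicting $\nu(A)>0$. So $\theta_k=\pi_t$ for most $k$, and we put
$\psi[j+1]:=\pi_t$.
\end{proof}

\subsection{Aligned sequences}

\begin{defin}
A sequence $(t_k)_k$ of non-empty finite subsets of $\ka$ is \emph{aligned} when there are an
infinite path $\psi$ and an integer $j_0$ such that $\psi^{j_0+l}$ is defined on $t_l$ for every
$l$, and
\[
|\psi^{j_0}(\xi)|<|\psi^{j_0+l}(\zeta)|\qquad\text{whenever $k<l$, $\xi\in t_k$, $\zeta\in t_l$.}
\]
\end{defin}

Suppose that we are given a set $M\in\mc U$ and finitely many convergent sequences, each with
non-empty terms for most $k$. Then there are $k_1<k_2<\cdots$ in $M$ along which all of them are
aligned. Indeed, choose $k_l$ so that, for each of the sequences, the values $|\psi^{j_0}|$ on
$t_{k_l}$ are below $\de$, and the values $|\psi^{j_0+l}|$ on $t_{k_l}$ exceed the values
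$|\psi^{j_0}|$ on the terms chosen before.

Let $(t_k)_k$ be aligned. If $k<l$, $\xi\in t_k$, $\zeta\in t_l$ and $j_0\le j\le j_0+l$, then
\begin{equation}\label{order}
|\psi^j(\xi)|\le|\psi^{j_0}(\xi)|<|\psi^j(\zeta)|
\end{equation}
whenever the left side is defined. Take $k=j$, and recall that $|\cdot|$ is constant on the
range of a fan step. It follows that $\psi[j]$ is a branch step for every $j>j_0$. Hence every
$\psi^j$ is defined on every $t_k$, and by \eqref{order}
\begin{equation}\label{sep}
\text{$\psi^j$ separates the sets $t_l$ $(l\ge k)$ whenever $j\le j_0+k$.}
\end{equation}

The next lemma is a converse of \eqref{sep} that applies to all paths.

\begin{lem}\label{depth}
Let $(t_k)_k$ be aligned. There are $d\in\N$ and a strictly increasing $R:\N\to\N$ with the
following property. If $E$ consists of $d$ integers smaller than $k$ and $R(k)$ integers not
smaller than $k$, and $\xi_l\in t_l$ for $l\in E$, then no path of length $R(k)$ separates
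$\{\xi_l\}_{l\in E}$.
\end{lem}
\begin{proof}
Let $d_0$ be given by Lemma \ref{core} for $\psi$, and put $d:=d_0+2j_0$. Given $k$, choose
$r\ge\max\{j_0,k\}$ such that $\psi^r$ separates no $d_0$-element subset of the finite set
$t_1\cup\dots\cup t_k$. Choose $R(k)\ge3r+2$, making $R$ strictly increasing.

Suppose that $\chi^r$ separates $\{\xi_l\}_{l\in E}$. We apply \eqref{sep} and Lemma
\ref{rigid}(c) twice. First, $\chi^{j_0}=\psi^{j_0}$ on a set $Q$ of $d_0$ points $\xi_l$ with
$l<k$. Second, at least $2r+2$ elements of $E$ exceed $r$. So there are two points
$\zeta,\zeta'$ among the $\xi_l$ with $l>r$ at which $\chi^j=\psi^j$ for all $j\le r$.

We show by induction that $\chi^j=\psi^j$ on $Q$ for $j_0\le j\le r$. Let $j>j_0$, and write
$\psi[j]=\varphi_b$. By \eqref{order}, $|\chi^j(\zeta)|\neq|\chi^j(\zeta')|$, so $\chi[j]$ is a
branch step $\varphi_{b'}$. The node $\psi^j(\zeta)=\chi^j(\zeta)$ is an initial part of both
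$b$ and $b'$. Let $\xi\in Q$ and $p:=\psi^{j-1}(\xi)=\chi^{j-1}(\xi)$. By \eqref{order},
$|p|<|\psi^j(\zeta)|$, so $b|(|p|+1)=b'|(|p|+1)$. Hence $\varphi_b(p)=\varphi_{b'}(p)$.

Thus $\psi^r$ separates $Q$, contradicting the choice of $r$.
\end{proof}

\section{Families on cardinals that are not $\om$-Erd\H{o}s}

We imitate the iterated products of $\mc S_\al$. The length of a separating path takes the role
that the minimum of a set has in $\N$.

\begin{defin}
A system $(u_r)_{r\in D}$ of finite subsets of $\ka$ is \emph{admissible} when $D\in\mc S_\al$
and, for every $r\in D$, some path of length $r$ separates the sets $u_{r'}$ with $r'\in D$,
$r'\ge r$. Put $\mc F_0:=[\ka]^{\le1}$, and let $\mc F_{n+1}$ consist of the unions of
admissible systems of members of $\mc F_n$.
\end{defin}

The sets of an admissible system are pairwise disjoint. The families $\mc F_n$ are hereditary.
They increase with $n$, since branch steps are defined everywhere.

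\begin{propo}\label{cover}
Let $\mu$ be a vanishing measure on $\ka$ with $\supp\mu_k\in\mc F_n$ for all $k$. For every
$\vep>0$ there are finitely many convergent sequences whose union has measure larger than
$\mu(\ka)-\vep$.
\end{propo}
\begin{proof}
We first show, by induction on $n$, that if $\mu(\ka)>0$ then some convergent sequence has
positive measure. For $n=0$ this is Proposition \ref{catch}(a) with $j=0$.

Suppose that $\supp\mu_k$ is the union of an admissible system $(u^k_r)_{r}$ in $\mc F_n$, and
let $m_k:=\max_r\mu_k(u_r^k)$. If $\lim_{\mc U}m_k>0$, restrict each $\mu_k$ to a piece of
largest mass and use the inductive hypothesis. Otherwise, fix $r$. The pieces with index
smaller than $r$ have total mass at most $rm_k$. The remaining pieces are separated by some
path $\chi_k$ of length $r$. So $(\chi_k^r)_k$ is defined a.e., and each fiber of $\chi_k^r$
has $\mu_k$-mass at most $(r+1)m_k$. Proposition \ref{catch}(b) applies.

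Now let $m$ be the supremum of the measures of the finite unions of convergent sequences.
Choose such unions $\mathbf A^1\con\mathbf A^2\con\cdots$ with measures tending to $m$, and let
$\mathbf A$ be given by Lemma \ref{diag}. Suppose that $m<\mu(\ka)$. The first part, applied to
the restriction of $\mu$ to the complement of $\mathbf A$, gives a convergent sequence
$\mathbf t$ of positive measure that is disjoint from $\mathbf A$. Then
$\mu(\mathbf A^i\cup\mathbf t)>m$ for large $i$, a contradiction.
\end{proof}

\begin{propo}\label{ranks}
Let $(t_k)_k$ be aligned.
\begin{enumerate}[(a)]
\item If $t_k\in\mc F_n$ for all $k$, then $\bigcup_{k\in E}t_k\in\mc F_{n+1}$ for every
$E\in\mc S_\al$.
\item For every $n$, the hereditary family
\[
\mc E_n:=\{E\con\N:\text{some $s\in\mc F_n$ meets $t_k$ for every $k\in E$}\}
\]
is small.
\end{enumerate}
\end{propo}
\begin{proof}
(a): By \eqref{sep}, the system $(t_k)_{k\in E}$ is admissible.

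(b): The sets $t_k$ are pairwise disjoint, so $\mc E_0=[\N]^{\le1}$. Let $d$ and $R$ be as in
Lemma \ref{depth}, and put $N(k):=2R(k)+k+d$. By Lemma \ref{small}, it is enough to prove that
\begin{equation}\label{incl}
\mc E_{n+1}\con(\mc E_n)^N\otimes\big(\{B:R[B]\in\mc S_\al\}\sqcup[\N]^{\le2}\big).
\end{equation}

Let $\emptyset\ne E\in\mc E_{n+1}$. There are an admissible system $(u_r)_{r\in D}$ in
$\mc F_n$ and points $\xi_k\in t_k\cap\bigcup_ru_r$ for $k\in E$. Give $k$ the color $r$ when
$\xi_k\in u_r$. Every color class belongs to $\mc E_n$. Working from left to right, split $E$
into non-empty sets $E_1<\dots<E_m$, with minima $k_1,\dots,k_m$, such that $E_i$ uses exactly
$N(k_i)$ colors for $i<m$, and $E_m$ uses at most $N(k_m)$. Then $E_i\in(\mc E_n)^N$ for every
$i$.

We choose recursively distinct colors $r_1,\dots,r_{m-2}\in D$ with $r_i\le R(k_{i+1})$. Given
$i\le m-2$, put $k:=k_{i+1}$. Since $N(k_i)\ge i+d$, the set $E_i$ uses $d$ colors other than
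$r_1,\dots,r_{i-1}$. Suppose that all of them exceed $R(k)$. The set $E_{i+1}$ uses at least
$N(k)-R(k)-d\ge R(k)$ further colors that exceed $R(k)$. Pick one index from $E_i$ for each of
the first $d$ colors, and one index from $E_{i+1}$ for each of $R(k)$ of the further colors.
The corresponding points lie in distinct pieces $u_r$ with $r>R(k)$, so a path of length $R(k)$
separates them. This contradicts Lemma \ref{depth}. Hence one of the $d$ colors can serve as
$r_i$.

The $i$-th smallest of $r_1,\dots,r_{m-2}$ is at most $\max\{r_1,\dots,r_i\}\le R(k_{i+1})$.
Since $\mc S_\al$ is hereditary and spreading,
$\{R(k_2),\dots,R(k_{m-1})\}\in\mc S_\al$. This proves \eqref{incl}.
\end{proof}

\section{$\ell_1^\al$-spreading models}

\subsection{The interpolation method}
Let $K$ be the smallest subset of $c_{00}(\N)$ that contains all $\pm e_i^*$, and that contains
$\frac12\sum_{l}f_l$ whenever $f_1,\dots,f_m\in K$ have successive supports whose minima form a
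set in $\mc S_\al$. The space $T_\al$ is the completion of $c_{00}(\N)$ under
$\nrm{w}_{T_\al}:=\sup_{f\in K}f(w)$. It is reflexive, and its unit basis is $1$-unconditional
\cite{AlAr}. For $J\con\N$, let $Jw$ be the restriction of $w$ to $J$. If $J_1<J_2<\cdots$ are
non-empty intervals, then
\begin{equation}\label{Tlow}
\nrm{w}_{T_\al}\ge\frac12\sum_{k\in E}\nrm{J_kw}_{T_\al}\qquad(E\in\mc S_\al).
\end{equation}
The standard upper estimate will be needed in the following form.

\begin{lem}\label{Tup}
Let $(w_k)_k$ be vectors in the unit ball of $T_\al$, supported in intervals $J_1<J_2<\cdots$,
and let $\vep>0$. There is a small hereditary family $\mc G$ such that
$\nrm{\sum_ka_kw_k}_{T_\al}\le\vep+\max_{E\in\mc G}a(E)$ for every probability vector $a$.
\end{lem}
\begin{proof}
Put $\mc H_0:=\mc S_0$ and $\mc H_{j+1}:=\mc H_j\otimes\mc S_\al$. These families are
hereditary, spreading and small. By induction on $j$, every $f\in K$ can be written as
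$\sum_l\lambda_lf_l$, where the $f_l\in K$ are successive, $\{\min\supp f_l\}_l\in\mc H_j$, and
for each $l$ either $\lambda_l=2^{-j}$ or $f_l$ has a one-point support.

Fix $j$ with $2^{-j}\le\vep$, and let $\mc G:=\{E:\{\max J_k\}_{k\in E}\in\mc H_j\}$. Given
$f\in K$, the set $E$ of those $k$ for which $J_k$ contains some $\min\supp f_l$ is in $\mc G$.
If $k\notin E$, then $J_k$ meets the support of at most one $f_l$, and $\lambda_l=2^{-j}$ for
that $l$. So $|f(w_k)|\le\vep$ for $k\notin E$.
\end{proof}

For $x\in c_{00}(\ka)$ and $s\con\ka$, write $x[s]:=\sum_{\xi\in s}|x(\xi)|$. For $n\ge1$ put
$q_n:=1+1/n$ and
\begin{align*}
\nrm{x}_{\mc F_n}&:=\max_{s\in\mc F_n}x[s],\\
\nrm{x}_n&:=\sup\Big\{\Big(\sum_ix[s_i]^{q_n}\Big)^{1/q_n}:
\text{$s_i\in\mc F_n$ pairwise disjoint}\Big\}.
\end{align*}
The second norm is of the type introduced by Baernstein \cite{Ba}. It limits the number of
disjoint members of $\mc F_n$ on which a vector can be large. We have
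$\nrm{x}_{\mc F_n}\le\nrm{x}_n\le\nrm{x}_{n+1}\le x[\ka]$ and
\begin{equation}\label{holder}
\nrm{x}_n^{q_n}\le\nrm{x}_{\mc F_n}^{q_n-q_{n+1}}\,\nrm{x}_{n+1}^{q_{n+1}}.
\end{equation}

\begin{defin}
For $x\in c_{00}(\ka)$, let $Px:=\sum_{n\ge1}2^{-n}\nrm{x}_ne_n\in T_\al$ and
$\nrm{x}:=\nrm{Px}_{T_\al}$. The space $\X_\al$ is the completion of $c_{00}(\ka)$ under this
norm.
\end{defin}

The unit vectors form a $1$-unconditional basis of $\X_\al$, so its density is $\ka$. Also
$\nrm{x}_n\le2^n\nrm{x}$.

A sequence of finitely supported vectors with pairwise disjoint supports will be called
\emph{disjoint}. Let $(x_k)_k$ be a disjoint sequence in the unit ball. A subsequence of
$(Px_k)_k$ converges weakly to some $v\in T_\al$. By a sliding hump argument, after passing to
a further subsequence there are intervals $J_1<J_2<\cdots$ such that
\begin{equation}\label{profile}
\nrm{Px_k-v-J_kPx_k}_{T_\al}\longrightarrow0.
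\end{equation}

\subsection{The Banach space $\X_\al$}

\begin{propo}\label{lower}
Every normalized disjoint sequence $(x_k)_k$ in $\X_\al$ has an $\ell_1^\al$-spreading model
subsequence.
\end{propo}
\begin{proof}
Assume \eqref{profile}. Below, $y=\sum_{k\in E}a_kx_k$ with $E\in\mc S_\al$.

\noindent{\sc Case 1.} $v=0$. We may assume that $\nrm{J_kPx_k}_{T_\al}\ge1/2$ for all $k$. The
supports are disjoint, so $Py\ge|a_k|Px_k$ coordinatewise for every $k\in E$. By \eqref{Tlow},
$\nrm{y}\ge\frac14\sum_{k\in E}|a_k|$.

\noindent{\sc Case 2.} $v\ne0$. Then $\lim_k\nrm{x_k}_n>0$ for some $n$. By \eqref{holder},
there are $s_k\in\mc F_n$ with $s_k\con\supp x_k$ and $\liminf_kx_k[s_k]>0$. The measures
$\mu_k(A):=x_k[A\cap s_k]$ have masses at most $2^n$ and disjoint supports. Proposition
\ref{cover} gives a convergent sequence of sets $t_k\con s_k$ of positive measure. Pass to a
subsequence along which $(t_k)_k$ is aligned and $x_k[t_k]\ge\eta>0$. By Proposition
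\ref{ranks}(a),
\[
\nrm{y}\ge2^{-n-1}\,y\Big[\bigcup_{k\in E}t_k\Big]\ge2^{-n-1}\eta\sum_{k\in E}|a_k|.\qedhere
\]
\end{proof}

\begin{lem}\label{decomp}
Let $(x_k)_k$ be a disjoint sequence in the unit ball of $\X_\al$, and let $n\ge1$ and
$\eta>0$. After passing to a subsequence, there are aligned sequences
$(t^1_k)_k,\dots,(t^p_k)_k$, with $p\ge0$, such that for every $k$ the restriction of $x_k$ to
$\ka\setminus\bigcup_it_k^i$ has $\nrm{\cdot}_{\mc F_n}$-norm at most $\eta$.
\end{lem}
\begin{proof}
We collect convergent sequences of positive measure in rounds. Suppose that, for most $k$, the
restriction of $x_k$ to the complement of the sets collected so far has
$\nrm{\cdot}_{\mc F_n}$-norm larger than $\eta$. Choose sets $s_k\in\mc F_n$ in that
complement, inside $\supp x_k$, with $x_k[s_k]>\eta$ for most $k$. Apply Proposition
\ref{cover} to $\mu_k(A):=x_k[A\cap s_k]$. We obtain finitely many convergent sequences whose
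union $(u_k)_k$ satisfies $u_k\con s_k$ and $x_k[u_k]>\eta/2$ for most $k$. Add them to the
collection.

After $m$ rounds there are, for most $k$, $m$ pairwise disjoint sets $u\in\mc F_n$ with
$x_k[u]>\eta/2$. So $m^{1/q_n}\eta/2\le\nrm{x_k}_n\le2^n$, and the process stops. At that point
the required estimate holds for all $k$ in some $M\in\mc U$. Pass to a subsequence in $M$ along
which all the collected sequences are aligned.
\end{proof}

\begin{propo}\label{upper}
Let $(x_k)_k$ be a disjoint sequence in the unit ball of $\X_\al$, and let $\vep>0$. There are
a subsequence $(x'_k)_k$ and a probability vector $a$ with support in $\mc S_{\al\cdot\om}$
such that $\max_ka_k<\vep$ and $\nrm{\sum_ka_kx'_k}\le5\vep$.
\end{propo}
\begin{proof}
We may assume that the norms in \eqref{profile} are all less than $\vep$. Choose $n$ such that
the restriction of $v$ to $(n,\infty)$ has norm less than $\vep$. By \eqref{holder}, there is
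$0<\eta<\vep$ such that $\nrm{y}\le1$ and $\nrm{y}_{\mc F_n}\le2\eta$ imply $\nrm{y}_n<\vep$.

Pass to the subsequence given by Lemma \ref{decomp} for $n$ and $\eta$. For $i\le p$, let
$\mc E^i$ be the small family $\mc E_n$ that Proposition \ref{ranks}(b) associates with
$(t_k^i)_k$. Let $\mc G$ be given by Lemma \ref{Tup} for $w_k:=J_kPx_k$ and $\vep$. By Lemma
\ref{ptak} there is a probability vector $a$, with support in $\mc S_{\al\cdot\om}$, that gives
mass less than $2^{-n}\eta/(p+1)$ to every singleton and to every member of
$\mc G\cup\bigcup_i\mc E^i$. Put $y:=\sum_ka_kx_k$.

For $s\in\mc F_n$ we have $x_k[s]\le2^n$, and therefore
\[
y[s]\le\eta+\sum_{i\le p}2^n\,a(\{k:s\cap t_k^i\ne\emptyset\})\le2\eta.
\]
Thus $\nrm{y}_n<\vep$, and the first $n$ coordinates of $Py$ have norm at most
$\sum_{m\le n}2^{-m}\nrm{y}_m<\vep$. Since $0\le Py\le\sum_ka_kPx_k$, the remaining coordinates
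have norm at most
\[
2\vep+\Big\|\sum_ka_kw_k\Big\|_{T_\al}\le4\vep.\qedhere
\]
\end{proof}

We shall use the following result, which is \cite[Theorem 1.2(ii)]{CaNa} read through the
description of $\xi$-Schur spaces in Section 3 of that paper.

\begin{thm}[Causey--Navoyan]\label{CN}
Let $X$ be a Banach space. Suppose that $\be$ is the least non-zero countable ordinal such that
some normalized weakly null sequence in $X$ has no $\ell_1^\be$-spreading model subsequence.
Then $\be$ is a power of $\om$.
\end{thm}

The least power of $\om$ above $\al$ is $\al\cdot\om$. So if all normalized weakly null
sequences in $X$ have $\ell_1^\al$-spreading model subsequences, then they have
$\ell_1^\be$-spreading model subsequences for every $1\le\be<\al\cdot\om$.

\begin{proof}[{\sc Proof of Theorem A}]
Assume (a). By Propositions \ref{lower} and \ref{upper}, no normalized disjoint sequence in
$\X_\al$ is equivalent to the unit basis of $c_0$ or of $\ell_1$. By James' theorem on
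unconditional bases \cite[Section 1.c]{LiTz}, every countable part of the basis spans a
reflexive space. Hence $\X_\al$ is reflexive. Every normalized weakly null sequence has a
subsequence that is a small perturbation of a disjoint sequence. So Proposition \ref{lower} and
Theorem \ref{CN} give it $\ell_1^\be$-spreading model subsequences for all $\be<\al\cdot\om$.

Let $(x_k)_k$ be non-trivial and bounded. After scaling and passing to a subsequence, we can
write $x_k=x+y_k+z_k$, where $(y_k)_k$ is a disjoint weakly null sequence in the unit ball,
$\inf_k\nrm{y_k}>0$, and $\nrm{z_k}\to0$.

Let $\be<\al\cdot\om$. We may assume that $(y_k)_k$ is an $\ell_1^\be$-spreading model with
some constant $\de$. Choose a finite $B\con\ka$ outside which $x$ has norm less than $\de/3$.
Discard finitely many terms, so that every $y_k$ vanishes on $B$ and $\nrm{z_k}<\de/3$.
Restricting to $\ka\setminus B$, we see that $(x_k)_k$ is an $\ell_1^\be$-spreading model with
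constant $\de/3$.

Let $\be\ge\al\cdot\om$, and suppose that some sequence is an $\ell_1^\be$-spreading model.
Then a tail of it, and every subsequence of that tail, is an $\ell_1^{\al\cdot\om}$-spreading
model with a fixed constant $\de$. The sequence is non-trivial, so we may assume that it has
the form above. Given $\vep>0$, we may also assume that $\nrm{z_k}<\vep$ for all $k$. Apply
Proposition \ref{upper} to $(y_k)_k$, and relabel the subsequence. Choose signs $\theta_k$ with
$|\sum_k\theta_ka_k|\le\max_ka_k<\vep$. By unconditionality,
\[
\de\le\Big\|\sum_k\theta_ka_kx_k\Big\|\le\vep\nrm{x}+5\vep+\vep,
\]
which is impossible for small $\vep$. This proves (b).

For the converse we use Ketonen's argument \cite{Ke}. The first $\om$-Erd\H{o}s cardinal
$\lambda$ is inaccessible, and its partition property holds for any number of colors smaller
than $\lambda$ \cite[\S7]{Ka}. A space of density at least $\lambda$ contains a bounded
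$\frac12$-separated family $(x_\xi)_{\xi<\lambda}$. Color $\{\xi_1<\dots<\xi_m\}$ by the
function $a\mapsto\nrm{\sum_ia_ix_{\xi_i}}$ on $\mathbb Q^m$. An infinite homogeneous set gives
a non-trivial sequence that is isometrically equivalent to all its subsequences. If it has an
$\ell_1^\al$-spreading model subsequence, then it is equivalent to the unit basis of $\ell_1$.
So (b) fails.
\end{proof}

\begin{coro}
The space $\X_\al$ has no subsymmetric basic sequence. If $\al\cdot\om\ne\be\cdot\om$, then
$\X_\al$ and $\X_\be$ have no isomorphic infinite-dimensional subspaces.
\end{coro}
\begin{proof}
A subsymmetric basic sequence with an $\ell_1^\al$-spreading model subsequence spans $\ell_1$.
For the second statement, $\al\cdot\om$ is the first order of spreading models that is missing
from any given infinite-dimensional subspace of $\X_\al$.
\end{proof}

\section{Uniform constants and multiplication}

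We now prove Theorem B. The forcing is of the kind used by Kunen \cite{Ku} and by Cody, Gitik,
Hamkins and Schanker \cite{CGHS} to give strong properties to a cardinal while destroying weak
compactness below it. What we extract from it is a descending sequence of models, each of which
has an ultrafilter on the next. For the standard facts on iterations and on lifting embeddings
we refer to \cite{Cu}.

\begin{lem}\label{force}
Assume GCH, and let $\ka$ be measurable. There is a forcing extension $W$ in which $\ka$ is the
first weakly compact cardinal and the following holds. For every $A\con\ka$ there are inner
models $W_0\supseteq W_1\supseteq\cdots$, each containing $A$ and closed under
$\om$-sequences, and there are $U_i\in W_{i-1}$ $(i\ge1)$ such that $U_i$ is a uniform
$\ka$-complete ultrafilter on $\mc P(\ka)\cap W_i$.
\end{lem}
\begin{proof}
For inaccessible $\ga$, let $\mathbb S_\ga$ be the usual poset that adds, by initial segments,
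a non-reflecting stationary subset of $\ga$ consisting of ordinals of cofinality $\om$. It has
size $\ga$ and is $\ga$-strategically closed. Followed by the poset that shoots a club through
the complement of the generic set, it is equivalent to $\Add(\ga,1)$. So every
$\Add(\ga,1)$-extension contains an $\mathbb S_\ga$-generic filter.

Let $\mathbb P$ be the Easton support iteration of length $\ka$ that forces with
$\Add(\ga,1)*\dot{\mathbb S}_\ga$ at each inaccessible $\ga<\ka$. Let $G$ be
$\mathbb P$-generic, let $g$ be $\Add(\ka,\ka^+)$-generic over $V[G]$, and put $W:=V[G][g]$.
The cardinal $\ka$ remains inaccessible. The forcing after an inaccessible stage $\ga<\ka$ adds
no subsets of $\ga$. Hence $\ga$ has a non-reflecting stationary subset in $W$, and there are
no weakly compact cardinals below $\ka$.

\begin{claim*}
Let $h$ be $\Add(\ka,1)$-generic over $V[G]$, and let $S$ be $\mathbb S_\ka$-generic over
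$N:=V[G][h]$. Then $N[S]$ contains a uniform ultrafilter on $\mc P(\ka)\cap N$ that is
$\ka$-complete for sequences in $N$.
\end{claim*}
\begin{proof}[Proof of Claim]
Let $j:V\to M$ be the ultrapower by a normal measure on $\ka$. Then $j(\mathbb P)$ factors as
$\mathbb P*\Add(\ka,1)*\dot{\mathbb S}_\ka*\dot{\mathbb R}$, and $M':=M[G][h][S]$ is closed
under $\ka$-sequences in $N[S]$. In $M'$ the poset $\mathbb R*\Add(j(\ka),1)$ is
$\ka^+$-strategically closed and has at most $j(\ka^+)$ dense subsets. By GCH, $j(\ka^+)$ has
cardinality $\ka^+$ in $V$. So in $N[S]$ we can build an $M'$-generic filter for this poset
whose last coordinate extends the condition $\bigcup h$. Thus $j$ lifts to $N$ inside $N[S]$,
and $\{B\in\mc P(\ka)\cap N:\ka\in j(B)\}$ is as required.
\end{proof}

By the $\ka^+$-chain condition, every $A\con\ka$ in $W$ lies in $V[G][g\rest\theta]$ for some
$\theta<\ka^+$. Put
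\[
W_i:=V[G]\big[g\rest(\theta\cup\{\theta+l:i<l<\om\})\big].
\]
Each $W_i$ is an $\Add(\ka,1)$-extension of $V[G]$, and $W_{i-1}$ is an
$\Add(\ka,1)$-extension of $W_i$. Moreover, $W$ adds to $W_i$ no sequences of length less than
$\ka$. So the claim provides the $U_i$. In particular, any $\ka$ subsets of $\ka$ are decided
by a uniform $\ka$-complete filter, and $\ka$ is weakly compact in $W$.
\end{proof}

\begin{lem}\label{array}
In $W$, let $\mc F$ be a large hereditary family on $\ka$, and let $f_m:\ka^m\to2^\om$ for
$m\ge1$. There are ordinals $\zeta_1<\zeta_2<\cdots$ below $\ka$ with the following property.
For every $m$ there are pairwise distinct ordinals $\xi_k^i<\ka$ $(i\le m,\ k\in\N)$ such that
\begin{enumerate}[(a)]
\item $\{\xi_k^1,\dots,\xi_k^m\}\in\mc F$ for every $k$;
\item $f_m(\xi_{k_1}^1,\dots,\xi_{k_m}^m)=f_m(\zeta_1,\dots,\zeta_m)$ whenever
$k_1<\dots<k_m$.
\end{enumerate}
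\end{lem}
\begin{proof}
Let $h_0$ be the indicator function of $\mc F$, and let $X_0:=\ka$. We choose recursively
unbounded sets $X_i\con X_{i-1}$ and functions $h_i:[\ka]^{<\om}\to2$ such that, for every
finite $u$,
\begin{equation}\label{flag}
h_{i-1}(u\cup\{\xi\})=h_i(u)\quad\text{for all sufficiently large $\xi\in X_i$.}
\end{equation}
To do so, decide the $\ka$ sets $\{\xi\in X_{i-1}:h_{i-1}(u\cup\{\xi\})=1\}$ by a uniform
$\ka$-complete filter on $X_{i-1}$, and diagonalize. By \eqref{flag}, $h_0$ takes the value
$h_m(\emptyset)$ on all $m$-element subsets of a fast enough increasing $\om$-sequence in
$X_m$. Since $\mc F$ is large and hereditary, $h_m(\emptyset)=1$ for every $m$.

Apply Lemma \ref{force} to a set that codes $(f_m)_m$ and $(X_i)_i$. Moving $U_i$ by the
increasing enumeration of $X_i$, we may assume that $X_i\in U_i$. Put $f_m^m:=f_m$, and for
$i=m,\dots,1$ define
\[
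f_m^{i-1}(\eta_1,\dots,\eta_{i-1}):=\lim_{\xi\to U_i}f_m^i(\eta_1,\dots,\eta_{i-1},\xi).
\]
This makes sense, because $f_m^i\in W_i$ and $U_i\in W_{i-1}$ imply $f_m^{i-1}\in W_{i-1}$. By
countable completeness, the limit is attained on a set in $U_i$. Using countable completeness
once more, choose $\zeta_i>\zeta_{i-1}$ recursively so that
\[
f_m^i(\zeta_1,\dots,\zeta_i)=f_m^{i-1}(\zeta_1,\dots,\zeta_{i-1})\quad\text{for all $m\ge i$.}
\]
Then $f_m(\zeta_1,\dots,\zeta_m)$ equals the constant $f_m^0$.

Fix $m$. Choose the ordinals in the order
$\xi_1^m,\dots,\xi_1^1,\ \xi_2^m,\dots,\xi_2^1,\dots$, each above all the previous ones. When
choosing $\xi=\xi_k^i\in X_i$, require the equality in \eqref{flag} for every set $u$ of
previously chosen ordinals. Require also $f_m^i(\bar\eta,\xi)=f_m^{i-1}(\bar\eta)$ for every
$(i-1)$-tuple $\bar\eta$ of previously chosen ordinals. These are finitely many conditions, and
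each holds on a set in $U_i$. The second requirement gives (b). The first gives
\[
h_0(\{\xi_k^m,\dots,\xi_k^1\})=h_1(\{\xi_k^m,\dots,\xi_k^2\})=\dots=h_m(\emptyset)=1,
\]
which is (a).
\end{proof}

\begin{proof}[{\sc Proof of Theorem B}]
A measurable cardinal is consistent with GCH if it is consistent at all, so we may work in $W$.
By a theorem of Reinhardt and Silver \cite[\S9]{Ka}, there is a weakly compact cardinal below
the first $\om$-Erd\H{o}s cardinal. Hence $\ka$ is not $\om$-Erd\H{o}s.

(b): Apply Lemma \ref{array}, with $f_m$ recording whether the set of its arguments is in
$\mc G$. Fix $m$. By \eqref{mult}, the union of some $m$ of the rows
$\{\xi_k^1,\dots,\xi_k^m\}$ belongs to $\mc G$. So $\{\xi_{k_1}^1,\dots,\xi_{k_m}^m\}\in\mc G$
for some $k_1<\dots<k_m$, and hence $\{\zeta_1,\dots,\zeta_m\}\in\mc G$. This holds for every
$m$, so $\mc G$ is not compact.

(a): Suppose that $X$ and $\de$ are a counterexample. Choose normalized vectors
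$(e_\xi)_{\xi<\ka}$ such that each $e_\xi$ is annihilated by a set of fewer than $\ka$
functionals that norms the span of the previous vectors. This is possible because $X$ is
reflexive and has density at least $\ka$. Every increasing $\om$-subsequence is basic, and
therefore weakly null. So every sequence of distinct vectors $e_\xi$ is weakly null. By our
assumption, the hereditary family
\[
\mc F:=\Big\{s\in[\ka]^{<\om}:\Big\|\sum_{\xi\in s}a_\xi e_\xi\Big\|\ge
\de\sum_{\xi\in s}|a_\xi|\text{ for all scalars $a_\xi$}\Big\}
\]
is large. Apply Lemma \ref{array}, with $f_m(\xi_1,\dots,\xi_m)$ coding the function
$a\mapsto\nrm{\sum_ia_ie_{\xi_i}}$ on $\mathbb Q^m$. By Mazur's theorem there is a rational
convex combination with $\nrm{\sum_{i\le m}a_ie_{\zeta_i}}<\de^2/2$.

Take the array for this $m$, and put $x_k:=\sum_{i\le m}a_ie_{\xi_k^i}$. This sequence is
weakly null, and $\nrm{x_k}\ge\de$ by Lemma \ref{array}(a). By our assumption, for every
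$L\ge m$ there are $k_1<\dots<k_L$ with $\nrm{\sum_{l\le L}x_{k_l}}\ge\de^2L$. Now regroup the
sum along diagonals:
\[
\sum_{l\le L}x_{k_l}=\sum_{l=1}^{L-m+1}\ \sum_{i\le m}a_ie_{\xi^i_{k_{l+i-1}}}+z,
\qquad\nrm{z}\le m-1.
\]
By Lemma \ref{array}(b), each inner sum has norm less than $\de^2/2$. So
$\de^2L\le\de^2L/2+m$ for all $L\ge m$, a contradiction.
\end{proof}

Theorem B shows that uniform constants cannot be proved to exist in the whole range of
Theorem A. We do not know whether they can consistently exist there.

\begin{pro}
Assume $V=L$, and let $\ka$ be an infinite cardinal that is not $\om$-Erd\H{o}s. Can the space
of Theorem A be chosen so that its normalized weakly null sequences have
$\ell_1^\al$-spreading model subsequences with a common constant?
\end{pro}

\end{document}
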